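# Realizing the $s$-Permutahedron on a Prescribed Zonotope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceballos and Pons conjectured that the $s$-permutahedron subdivides a polytope combinatorially isomorphic to the zonotope $Z(s)$ generated by the segments $s_c[\mathbf e_a,\mathbf e_c]$, $a<c$. This has been proved with tropical geometry. We show that the $s$-permutahedron subdivides $Z(s)$ itself, with explicit coordinates, whenever no entry $2$ of $s$ is preceded by a $0$ or a $1$. We give counterexamples showing that this hypothesis cannot be dropped. When $s$ has no zeros, our construction always subdivides the standard permutahedron. We also determine exactly which weighted versions of $Z(s)$ can be reached with edges in root directions, as in the earlier realizations.

## Introduction

### Context

Let $s=(s_1,\dots,s_n)$ be a weak composition. Ceballos and Pons [CP19, CP24a, CP24b] defined the $s$-weak order on $s$-decreasing trees, and a complex of its intervals called the $s$-permutahedron $\mathrm{Perm}_s$. Counting inversions assigns a point to each tree, and the convex hull of these points is $Z(s)$, up to translation and dilation. For $n=3$ this realizes $\mathrm{Perm}_s$, but for $n\ge4$ the pieces need not be convex [CP24b, §3.3]. Their conjecture asks only for a subdivision of a polytope combinatorially isomorphic to $Z(s)$.

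For compositions, that is, when $s$ has no zeros, the conjecture was proved by González D'León, Morales, Philippe, Tamayo Jiménez and Yip [GMPTY23]. In the account given in Tamayo Jiménez's thesis [T23, §6.3], the subdivided polytope is the zonotope $Z_\varepsilon(s)$ with weights $s_c\varepsilon^{c-a}$, for
$$0<\varepsilon<\frac1{n\bigl(1+\sum_{j\ge2}(2s_j+1)\bigr)}.$$
Philippe and Pilaud [PP25] then settled the conjecture for all weak compositions, and realized all lattice quotients as well. The tropical method was extended to framing lattices in [FCB26]. None of these results gives a subdivision of $Z(s)=Z_1(s)$ in general.

### Contributions

We call a realization *natural* if each vertex of the zonotope carries the tree assigned to it by counting inversions (Definition 1.3).

**Theorem A.** *The $s$-permutahedron has an explicit natural realization as a subdivision of*

1. *the zonotope $Z(s)$, for every weak composition having no indices $2\le b<c$ with $s_b\le1$ and $s_c=2$;*
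2. *the standard permutahedron, for every composition;*
3. *the zonotope $Z_\varepsilon(s)$, for every composition and $0<\varepsilon\le1/\sqrt2$, and also for every weak composition without entries $2$ and every $\varepsilon>0$.*

*In each case a linear functional orients the graph of the subdivision into the Hasse diagram of the $s$-weak order.*

One would like the first statement to hold for every $s$. This is false.

**Theorem B.** *For $s=(0^7,2,1^{10})$, no subdivision of $Z(s)$ is isomorphic to $\mathrm{Perm}_s$. For $s=(1^{17},2,1^{40})$, there is no natural realization on $Z(s)$.*

Hence all compositions with parts in a given set $\mathcal A$ of positive integers have a natural realization on $Z(s)$ if and only if $\{1,2\}\not\subseteq\mathcal A$.

In [GMPTY23, T23, PP25], the rotation along an ascent $(a,c)$ has direction $\mathbf e_a-\mathbf e_c$. We call a natural realization with this property a *root realization*.

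**Theorem C.** *For any weak composition $s$, the zonotope with weights $\lambda_{ac}$ carries a root realization if and only if $\lambda_{ac}>\sum_{d>c}\lambda_{ad}$ for all $a<c$ with $s_c\ge2$.*

In particular, Theorem A is beyond root realizations already for $s=(m,\dots,m)$ with $m\ge2$ and $n\ge3$.

### Outline

Section 1 fixes notation. Section 2 encodes the faces of $\mathrm{Perm}_s$ by real parameters, which play the role of the $s$-foam of [PP25]. Section 3 overlays one subdivision for each letter. This idea comes from the arrangements of tropical hypersurfaces in [GMPTY23, T23]; our subdivisions differ by a change of coordinates and a piecewise linear shear. Sections 4, 5 and 6 prove Theorems A, C and B. Section 7 lists what remains open.

## 1. Preliminaries

### 1.1 $s$-Decreasing Trees

Let $n\ge2$. An *$s$-decreasing tree* $T$ is a rooted plane tree with nodes $[n]$, decreasing away from the root, in which node $c$ has subtrees $T^c_0,\dots,T^c_{s_c}$. The entry $s_1$ plays no role, and in proofs we take $s_1=1$. For $a<c$, put $\#_T(c,a)=t$ if $a\in T^c_t$. Otherwise put $\#_T(c,a)=0$ or $s_c$ according as $a$ is left or right of $c$. We omit $T$ when it is clear. The *$s$-weak order* compares these tables entrywise.

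By a *pair* we mean $(a,c)$ with $a<c$ and $s_c>0$. The pairs are the edges of a graph $G_s$ on $[n]$. A pair $(a,c)$ is an *ascent* if:

- $a\in T^c_t$ for some $t<s_c$;
- $a$ lies in the last subtree of every intermediate node on the path from $c$ to $a$;
- $s_a=0$ or $T^a_{s_a}$ has no node.

Each $a$ is the first entry of at most one ascent.

**Definition 1.1.** The *block* of $c$ is $B_c=\{c\}\cup\{a<c:0<\#(c,a)<s_c\}$, and $B_{n+1}=[n]$. The *host* $h(a)$ is the smallest $d>a$ with $a\in B_d$. For $a\neq c$, let $\rho(a,c)$ be the smallest $d$ with $a,c\in B_d$.

Two blocks are nested or disjoint. The blocks $B_c$ with $h(c)=d$ partition $B_d\setminus\{d\}$.

**Proposition 1.2** ([CP24a, §1], see also [CP24b, Part 1])**.**

1. *The tables of trees are the integer tables $0\le\#(c,a)\le s_c$ that satisfy, for all $a<b<c$,*
$$\#(b,a)>0\Rightarrow\#(c,a)\ge\#(c,b),\tag{T}$$
$$\#(b,a)<s_b\Rightarrow\#(c,a)\le\#(c,b).\tag{P}$$
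2. *A pair $(a,c)$ is an ascent if and only if:*
   - (i) *$\#(d,a)=\#(d,c)$ for all $d>c$;*
   - (ii) *$\#(c,a)<s_c$;*
   - (iii) *if $a<b<c$ and $\#(c,b)=\#(c,a)$, then $\#(b,a)=s_b$;*
   - (iv) *if $u<a$ and $\#(a,u)=s_a>0$, then $\#(c,u)>\#(c,a)$.*
3. *For a set $A$ of ascents, raise $\#_T$ by one on $A$. The smallest table above the result that satisfies* (T) *is the table of a tree $T+A$.*
4. *The covers of $T$ are its rotations $T+\{(a,c)\}$. Such a rotation raises $\#(c,u)$ by one for $u\in B_a$ and changes no other entry.*

The faces of $\mathrm{Perm}_s$ are the intervals $[T,T+A]$.

We also describe trees by *words*, meaning $121$-avoiding words with $\max(s_c,1)$ copies of each letter $c$. For a pair $(a,c)$, the entry $\#(c,a)$ counts the copies of $c$ before $a$. Every tree has a word, obtained by in-order reading, and its blocks are factors of that word. Suppose that the block of $a$ is directly followed by a letter $c>a$. Exchanging them is the rotation along $(a,c)$ if $s_c>0$, and leaves the tree unchanged if $s_c=0$.

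### 1.2 Zonotopes and Realizations

*Weights* are numbers $\lambda_{ac}=\lambda_{ca}$ that are positive on pairs and zero elsewhere. Put
$$Z(\lambda)=\sum_{a<c}\lambda_{ac}\,[\mathbf e_c-\mathbf e_a,\ \mathbf e_a-\mathbf e_c].$$
This is a translate of $2\sum\lambda_{ac}[\mathbf e_a,\mathbf e_c]$. From now on $Z(s)$ and $Z_\varepsilon(s)$ are normalized in this way, with weights $s_c$ and $s_c\varepsilon^{c-a}$.

A tree is *extreme* if $B_1,\dots,B_n$ are singletons. Extreme trees correspond to acyclic orientations of $G_s$, and hence to the vertices $\mathbf z_T=\sum\pm\lambda_{ac}(\mathbf e_a-\mathbf e_c)$ of $Z(\lambda)$. The sign is negative when $\#(c,a)=0$.

**Definition 1.3.** A *realization on $Z(\lambda)$* is a bijection $\mathbf v$ from the trees to the vertices of a polytopal subdivision of $Z(\lambda)$, under which the faces of $\mathrm{Perm}_s$ correspond exactly to the vertex sets of the nonempty cells. It is *natural* if $\mathbf v(T)=\mathbf z_T$ for every extreme tree $T$.

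## 2. The Faces of the $s$-Permutahedron

The *levels* are $n+1$ and the integers $d\in[2,n]$ with $s_d>0$. Put $\Xi_d=[1,s_d]^{d-1}$ for a level $d\le n$, and $\Xi_{n+1}=\mathbb R^n$. A *parameter* $\xi$ consists of a point $\xi^d\in\Xi_d$ for each level $d$.

For a pair $(a,c)$, write $a\preceq c$ if $\xi^d_a\le\xi^d_c$ for all levels $d>c$. Define $a\succeq c$ likewise, and write $a\sim c$ if both hold.

**Definition 2.1.** An integer $t\in[0,s_c]$ is *allowed* for the pair $(a,c)$ if
$$t\le\xi^c_a\quad\text{and}\quad(t=0\text{ or }a\succeq c),\tag{U}$$
$$\xi^c_a\le t+1\quad\text{and}\quad(t=s_c\text{ or }a\preceq c).\tag{L}$$
Let $V(\xi)$ be the set of trees for which $\#(c,a)$ is allowed for every pair. A pair is *tight* if $a\sim c$ and $\xi^c_a$ is an integer.

A tight pair allows exactly $\xi^c_a-1$ and $\xi^c_a$. Any other pair allows at most one value.

**Lemma 2.2.** *If $V(\xi)\neq\emptyset$, then the smallest allowed values form the table of a tree $T$, and $V(\xi)=[T,T+A]$, where $A$ is the set of tight ascents of $T$. The tables of $T$ and $T+A$ differ exactly at the tight pairs.*

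*Proof.* Let $\overline\#(c,a)$ be the largest value satisfying (U), and $\underline\#(c,a)$ the smallest satisfying (L). Since $V(\xi)\ne\emptyset$, both are allowed. For fixed $c$, each is a weakly increasing function of $(\xi^d_a)_{d\ge c}$, and this function does not depend on $a$.

If either table is positive at $(b,a)$, then $a\succeq b$. If it is less than $s_b$ there, then $a\preceq b$. Both tables therefore satisfy (T) and (P). They define trees $\overline T$ and $T$ with $V(\xi)=[T,\overline T]$, and $T+A\le\overline T$.

It remains to show that every tight pair $(a,c)$ is raised in $T+A$. We use induction on $c-a$. Write $\#=\#_T$ and $t=\#(c,a)$, so that $\xi^c_a=t+1$. Condition (ii) holds, and (i) follows from $a\sim c$. If (iii) and (iv) also hold, then $(a,c)\in A$. For the other cases we use the following claim.

*Claim.* Let $u<c$ satisfy $u\ne a$ and $\#(c,u)=t$, and put $m=\max(a,u)$. Suppose that $\xi^d_a\le\xi^d_u$ for all levels $d>m$, and that no $b>m$ violates (iii). Then $\xi^d_a=\xi^d_u$ for all levels $d>m$.

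For $d\ge c$, this follows from $\xi^c_u\le t+1$, $u\preceq c$ and $a\sim c$. Let $m<d<c$. If $\#(c,d)\le t$, then (P) or (iii) gives $\#(d,a)=s_d$, so $\xi^d_a=s_d$. Otherwise (T) gives $\#(d,u)=0$, so $\xi^d_u=1$. This proves the claim.

Suppose that (iii) fails, and let $b$ be the largest letter violating it. Then $a\preceq b$, and the claim gives $a\sim b$. So $(b,c)$ is tight, and either $\#(b,a)>0$ or $(a,b)$ is tight. By induction, $\#_{T+A}(c,b)\ge t+1$ and $\#_{T+A}(b,a)>0$. Now (T) gives $\#_{T+A}(c,a)\ge t+1$.

Suppose that (iii) holds and $u$ violates (iv). Then $\#(c,u)=t$ by (T), and $u\succeq a$. The claim gives $u\sim a$. Since $\xi^a_u=s_a$, the value $s_a-1$ is allowed for $(u,a)$. This contradicts the definition of $T$. ∎

**Lemma 2.3.** *Every face $[T,T+A]$ equals $V(\xi)$ for some parameter $\xi$.*

*Proof.* We give each node $a$ an interval $J_a=(L_a,R_a]$ and a point $r_a\in J_a$, starting with $J_n=(0,1]$. Take $r_a=R_a$ if $a$ is the first entry of an ascent in $A$, and take the midpoint of $J_a$ otherwise. If $a$ is the root of $T^c_t$, put
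$$J_a=\begin{cases}J_c&\text{if }s_c=0,\\(L_c,r_c]&\text{if }t=0<s_c,\\(t,t+1]&\text{if }0<t<s_c,\\(r_c,R_c]&\text{if }t=s_c>0.\end{cases}$$
No interval is empty, because $r_c=R_c$ and $s_c>0$ imply that $T^c_{s_c}$ has no node.

If $u\in B_a$ and $h(a)=d$, set $\xi^d_u=r_a$. If $u<d$ and $u\notin B_d$, set $\xi^d_u=1$ or $s_d$ according as $\#(d,u)=0$ or $s_d$. Then $\#(d,u)\le\xi^d_u\le\#(d,u)+1$ for all levels $d\le n$.

Let $(a,c)$ be a pair with $a\in T^c_t$. We have $\xi^d_a=\xi^d_c$ at every level $d>c$ other than $h(c)$. At $d=h(c)$ we have $\xi^d_c=r_c$, and:

- if $t=0$, then $\xi^d_a\le r_c$;
- if $0<t<s_c$, then $\xi^d_a=r_c$, and moreover $\xi^c_a>t$;
- if $t=s_c$, then $\xi^d_a>r_c$.

So $t$ is the smallest allowed value.

For any other pair $(a,c)$, let $e$ be the closest common ancestor. Write $\{a,c\}=\{u,u'\}$ with $u\in T^e_i$, $u'\in T^e_j$ and $i<j$. The previous case gives $\xi^d_u\le\xi^d_{u'}$ for all levels $d\ge e$. These are not all equalities, since the smallest allowed values $i$ and $j$ differ. For a level $c<d<e$, we have $\#(d,u)\le\#(d,u')$, with equality only at $0$ or $s_d$. So again $\xi^d_u\le\xi^d_{u'}$. Hence $\#(c,a)$ is the only allowed value.

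Finally, let $(a,c)$ be an ascent with $\#(c,a)=t$. If $t>0$, then $h(a)=c$ and $R_a=t+1$. If $t=0$, then $h(a)=h(c)$ and $R_a=r_c$. In both cases the ascent is tight if and only if $r_a=R_a$, that is, if and only if it lies in $A$. Lemma 2.2 finishes the proof. ∎

**Lemma 2.4.** *Suppose that $V(\xi)=\{T\}$, and let $d=h(c)$. Then $\xi^d$ is constant on $B_c$, and this constant is not an integer if $d\le n$. Moreover, $\xi^d_u\ne\xi^d_{u'}$ for every edge of $G_s$ joining $u\in B_c$ to $u'\in[d-1]\setminus B_c$.*

*Proof.* No pair is tight. The first assertion follows, since $a\sim e$ whenever $a\in B_e\setminus\{e\}$.

Let $K=\{a<d:\xi^d_a=\xi^d_c\}$, which is contained in $B_d$. Suppose that $u'\in K$. Let $e$ be the largest element of $K$ with $s_e>0$, so that $e\ge u,u'$. Take $a\in K$ with $a<e$.

At a level $f>d$ we have $\xi^f_a=\xi^f_d=\xi^f_e$. A level $f$ with $e<f<d$ is not in $K$. If $\xi^d_f>\xi^d_c$, then $\#(f,a)=\#(f,e)=0$ by (U), so $\xi^f_a=\xi^f_e=1$. If $\xi^d_f<\xi^d_c$, then similarly $\xi^f_a=\xi^f_e=s_f$.

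Thus $a\sim e$. This pair is not tight, so $\xi^e_a\notin\mathbb Z$ and $a\in B_e$. It follows that $u,u'\in B_e$. But $B_e$ meets $B_c$ and $e<h(c)$, so $B_e\subseteq B_c$. This is a contradiction. ∎

## 3. Overlaying Subdivisions

A level $d$ is *active* if $d=n+1$ or $s_d\ge2$. For each active level, fix weights $\lambda^d_{ac}$ on the pairs inside $[d-1]$. If $d\le n$, also fix for each $a<d$ a number $\kappa^d_a\ge0$ and slopes
$$-\infty=\tau^d_a(0)<\tau^d_a(1)<\dots<\tau^d_a(s_d-1)<\tau^d_a(s_d)=+\infty .$$

**Definition 3.1.** A *certificate* at an active level $d\le n$ consists of an antisymmetric matrix $H$ indexed by $[d-1]$, with $|H_{ab}|\le\lambda^d_{ab}$, and a vector $\tau\in\mathbb R^{d-1}$. It *fits* $\zeta\in\Xi_d$ if the following hold, for integers $t$:

- $H_{ab}=\lambda^d_{ab}$ whenever $\zeta_a>\zeta_b$;
- $\tau_a=\tau^d_a(t)$ whenever $t<\zeta_a<t+1$;
- $\tau^d_a(t-1)\le\tau_a\le\tau^d_a(t)$ whenever $\zeta_a=t$.

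Let $\hat\tau_b$ be the point of $[\tau^d_b(1),\tau^d_b(s_d-1)]$ closest to $\tau_b$. The certificate *represents* $\mathbf x\in\mathbb R^n$ if
$$x_a-\kappa^d_ax_d=\sum_{b<d}H_{ab}+\tau_a+2\kappa^d_a\sum_{b<d}\hat\tau_b\qquad\text{for all }a<d.\tag{1}$$
At level $n+1$ we omit $\tau$ and $\kappa$, so (1) reads $x_a=\sum_bH_{ab}$. Let $S_d(\zeta)$ be the set of points represented by a certificate that fits $\zeta$.

**Lemma 3.2.** *The sets $S_{n+1}(\zeta)$ are the faces of $Z(\lambda^{n+1})$. For $d\le n$, the sets $S_d(\zeta)$ are the cells of a polyhedral complex covering $\mathbb R^n$. If a certificate represents $\mathbf x$ and fits some point of $\Xi_d$, then it fits exactly those $\zeta$ with $\mathbf x\in S_d(\zeta)$.*

*Proof.* Let $d\le n$. Let $\chi_a$ be a convex function with slope $\tau^d_a(t)$ on $[t,t+1]$ for $0<t<s_d$, and with value $+\infty$ outside $[1,s_d]$. Put
$$g(\zeta)=\sum_{a<b<d}\lambda^d_{ab}|\zeta_a-\zeta_b|+\sum_{a<d}\chi_a(\zeta_a).$$
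We use two standard facts on polyhedral convex functions [R70, §§19, 23]. First, by the sum rule, the subdifferential $\partial g(\zeta)$ consists of the vectors $y_a=\sum_bH_{ab}+\tau_a$ coming from certificates that fit $\zeta$. Second, these subdifferentials are the cells of a polyhedral complex covering $\mathbb R^{d-1}$. They are the domains of linearity of the conjugate of $g$, together with their faces.

Suppose that a certificate for $\mathbf y$ fits $\zeta$. It writes $g-\langle\mathbf y,\cdot\rangle$ as a sum of convex functions, each minimized at $\zeta$. If also $\mathbf y\in\partial g(\zeta')$, then $\zeta'$ minimizes the sum, and hence every summand. So the certificate fits $\zeta'$.

On $\partial g(\zeta)$, define $\psi(\mathbf y)=\sum_b\hat\tau_b$. Let $N=\{a:1<\zeta_a<s_d\}$. We have $\hat\tau_a=\tau_a$ on $N$. The values $\hat\tau_b$ for $b\notin N$ are constant, as are the entries of $H$ between $N$ and its complement. Therefore
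$$\psi(\mathbf y)=\sum_{a\in N}y_a+\text{constant}\qquad\text{on }\partial g(\zeta).$$
By the previous paragraph, these formulas agree where cells meet. So $\psi$ is continuous, affine on each cell, and weakly increasing in the direction $\kappa^d$.

The shear $\mathbf y\mapsto\mathbf y+2\psi(\mathbf y)\kappa^d$ is thus an increasing bijection on every line of direction $\kappa^d$, or is the identity if $\kappa^d=0$. Since it is bijective and affine on cells, it maps our complex to another polyhedral complex covering $\mathbb R^{d-1}$. The sets $S_d(\zeta)$ are the preimages of its cells under $\mathbf x\mapsto(x_a-\kappa^d_ax_d)_{a<d}$. The last assertion follows from the second paragraph and the injectivity of the shear.

For $d=n+1$, omit the $\chi_a$ and the shear. Then $g$ is the support function of $Z(\lambda^{n+1})$, and the same argument applies. ∎

**Proposition 3.3.** *Let $\mathbf v$ map trees to $\mathbb R^n$. Suppose that for every tree $T$ and every active level $d$, the point $\mathbf v(T)$ is represented by a certificate with the following properties.*

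- (C1) *Let $(a,c)$ be a pair with $c<d$. If $a\in B_c$, then $|H_{ac}|<\lambda^d_{ac}$. If $\rho(a,c)\ge d$, then $H_{ac}$ equals $-\lambda^d_{ac}$ or $\lambda^d_{ac}$ according as $\#(c,a)$ is $0$ or $s_c$.*
- (C2) *Let $a<d\le n$ and $t=\#(d,a)$. Then $\tau_a<\tau^d_a(1)$ if $t=0$, $\tau_a=\tau^d_a(t)$ if $0<t<s_d$, and $\tau_a>\tau^d_a(s_d-1)$ if $t=s_d$.*

*Then $\mathbf v$ is a natural realization on $Z(\lambda^{n+1})$.*

*Proof.* Put $C(\xi)=\bigcap_dS_d(\xi^d)$, where $d$ runs over the active levels. The nonempty sets $C(\xi)$ form a common refinement of polyhedral complexes, so they are a polytopal subdivision of $Z(\lambda^{n+1})$. We claim that
$$\mathbf v(T)\in C(\xi)\iff T\in V(\xi).\tag{2}$$

The condition $T\in V(\xi)$ splits into one condition on each $\xi^d$, and this condition is void when $s_d=1$. At an active level it says:

- $\xi^d$ is constant on each block $B_e$ with $e<d$;
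- for each pair with $c<d\le\rho(a,c)$, we have $\xi^d_a\le\xi^d_c$ if $\#(c,a)=0$, and $\xi^d_a\ge\xi^d_c$ otherwise;
- if $d\le n$, then $\#(d,a)\le\xi^d_a\le\#(d,a)+1$ for all $a<d$.

By (C1) and (C2), this is exactly the condition that the certificate fits $\xi^d$. Some $\xi$ satisfies it by Lemma 2.3, so Lemma 3.2 gives (2).

Next we show that $C(\xi)$ is a point when $V(\xi)=\{T\}$. Write $x(B)=\sum_{a\in B}x_a$. Sum (1) over a block $B_c$ at level $d=h(c)$. The entries of $H$ inside $B_c$ cancel. By Lemma 2.4, all other terms on the right are determined by $\xi$. Hence the difference $\mathbf x$ of two points of $C(\xi)$ satisfies $x(B_c)=\kappa^d(B_c)\,x_d$ if $d\le n$, and $x(B_c)=0$ if $d=n+1$. Summing over the blocks hosted by $c$ shows that $x(B_c)$ is a positive multiple of $x_c$. Downward induction on $c$ now gives $\mathbf x=0$.

By Lemma 2.3 and (2), the points $\mathbf v(T)$ are therefore distinct vertices of the subdivision. An edge $C(\xi)$ at $\mathbf v(T)$ is not a point, so $V(\xi)$ contains a second tree, whose image is the other endpoint. The graph of the subdivision is connected, so there are no further vertices. By (2) and Lemmas 2.2 and 2.3, the vertex sets of the cells are exactly the faces of $\mathrm{Perm}_s$. Naturality is (C1) at level $n+1$. ∎

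## 4. The Block Realization

Fix *masses* $m_1,\dots,m_n>0$, and numbers $\mu_2,\dots,\mu_n\ge0$ with $\mu_c=0$ exactly when $s_c=0$. Assume that
$$\mu_b\ge\mu_c\qquad\text{whenever }2\le b<c\text{ and }s_c=2.\tag{H}$$
Write $m(X)=\sum_{a\in X}m_a$ and $M=m([n])$. Put $\eta_{n+1}=0$, and for $d=n,\dots,2$ put
$$\eta_d=\begin{cases}\mu_d-\frac{m_d}{M}(\mu_d-\eta_{d+1})&\text{if }s_d=2,\\ \eta_{d+1}&\text{otherwise,}\end{cases}\qquad \nu_d=\mu_d-\eta_d,\qquad\delta_d=\eta_d-\eta_{d+1}.$$
By (H) and downward induction, $\delta_d\ge0$, and $\eta_d<\mu_b$ for all $2\le b\le d$ with $s_b>0$.

### 4.1 Coordinates

**Definition 4.1.** Let $T$ be a tree and $(a,c)$ a pair. Put $\sigma_{ac}=\theta_{ac}=-1$ if $\#(c,a)=0$, and $\sigma_{ac}=\theta_{ac}=1$ if $\#(c,a)=s_c$. For $a\in B_c\setminus\{c\}$ there are two cases.

- If $s_c\ge3$, put
$$\theta_{ac}=\frac{2\#(c,a)-s_c}{s_c-2},\qquad\bar\theta_c=\frac1{m(B_c)}\sum_{b\in B_c\setminus\{c\}}m_b\theta_{bc},\qquad\sigma_{ac}=\frac{\theta_{ac}+\bar\theta_c}2.$$
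- If $s_c=2$, put $\sigma_{ac}=\omega_c$, where
$$\omega_c=-\frac1{m(B_c)}\sum_{b<c,\ b\notin B_c}m_b\theta_{bc}.$$

The formulas for $\bar\theta_c$ and $\omega_c$ also apply when $B_c=\{c\}$. Finally, put
$$\mathbf v(T)=\sum_{\text{pairs }(a,c)}m_am_c\,(\mu_c-\eta_{\rho(a,c)})\,\sigma_{ac}\,(\mathbf e_a-\mathbf e_c).$$

If $s$ has no entry $2$, then $\eta=0$. The formula is then the inversion formula of Ceballos and Pons, with each middle inversion number rescaled and averaged with the mean of its block.

**Example 4.2.** Let $s=(1,1,3)$, $m_a=1$ and $\mu_c=s_c$. The words $13233$, $13323$, $31323$ and $31233$ form a face. Their coordinates $(x_1,x_2)$ are $(-4,-\frac54)$, $(-4,\frac{13}4)$, $(-\frac52,\frac52)$ and $(-\frac72,-\frac32)$, the vertices of a trapezoid.

Let $\Sigma_c=\sum_{b<c}m_b\sigma_{bc}$. Summing the definitions gives
$$\Sigma_c=\sum_{b<c}m_b\theta_{bc}-\tfrac12m_c\bar\theta_c\quad\text{and}\quad|\bar\theta_c|<1\qquad\text{if }s_c\ge3,\tag{3}$$
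$$\Sigma_c=-m_c\omega_c\quad\text{and}\quad\nu_c|\omega_c|<\nu_cM/m_c=\nu_c+\delta_c\qquad\text{if }s_c=2.\tag{4}$$

### 4.2 Certificates

For $2\le j\le n+1$, define an antisymmetric matrix $F^j$ on $[j-1]$, supported on pairs, by
$$F^j_{ac}=(\mu_c-\eta_{\min(\rho(a,c),\,j)})\,\sigma_{ac}.$$
Put $q^j_a=\sum_{b<j}m_bF^j_{ab}$ and $p_a=q^{n+1}_a$, so that $\mathbf v(T)_a=m_ap_a$.

**Lemma 4.3.** *For a pair $(a,c)$ with $c<j$, we have $|F^j_{ac}|\le\mu_c-\eta_j$. Equality holds if $\rho(a,c)\ge j$, and the inequality is strict if $a\in B_c$.*

*Proof.* If $a\in B_c$ and $s_c=2$, then (4) gives $|F^j_{ac}|<\mu_c-\eta_{c+1}\le\mu_c-\eta_j$. In all other cases $|\sigma_{ac}|\le1$, strictly when $a\in B_c$, and the factor in front of $\sigma_{ac}$ lies in $(0,\mu_c-\eta_j]$. If $\rho(a,c)\ge j$, then this factor is $\mu_c-\eta_j$ and $|\sigma_{ac}|=1$. ∎

**Lemma 4.4.** *Let $a<d\le n$ with $s_d\ge2$, and put*
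$$\Delta=p_a-p_d-q^d_a-\nu_d(m_d\sigma_{ad}+\Sigma_d).$$
*Then $\Delta=0$ if $a\in B_d$. We have $\Delta\le-m_d\delta_d$ if $\#(d,a)=0$, and $\Delta\ge m_d\delta_d$ if $\#(d,a)=s_d$.*

*Proof.* Let $W^j$ be the antisymmetric matrix on $[j]$ that equals $\sigma_{uc}$ on the pairs $(u,c)$ with $\rho(u,c)>j$, and vanishes elsewhere. Then $F^{j+1}=F^j+\delta_jW^j$ on $[j-1]$, and $F^{j+1}_{uj}=\nu_j\sigma_{uj}+\delta_jW^j_{uj}$. Telescoping from $j=d$ to $j=n$ gives
$$\Delta=\delta_d\sum_{b\le d}m_b(W^d_{ab}-W^d_{db})+\sum_{j=d+1}^{n}\Bigl(m_j(F^{j+1}_{aj}-F^{j+1}_{dj})+\delta_j\sum_{b<j}m_b(W^j_{ab}-W^j_{db})\Bigr).$$
Suppose that $\#(d,a)<s_d$. We show that every term is nonpositive.

By Lemma 4.3 and Definition 4.1, for the fixed tree $T$ the entry $F^{j+1}_{uj}$ is a weakly increasing function of $\#(j,u)$. So (P) gives $F^{j+1}_{aj}\le F^{j+1}_{dj}$.

If $\delta_j>0$, then $s_j=2$, so $s_2,\dots,s_j>0$ by (H). The maximal blocks among $B_1,\dots,B_j$ partition $[j]$ and are ordered from left to right. The entry $W^j_{ub}$ is $-1$, $0$ or $1$ according as the maximal block of $u$ precedes, equals or follows that of $b$. The maximal block of $a$ does not follow that of $d$, so $W^j_{ab}\le W^j_{db}$.

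Symmetrically, every term is nonnegative if $\#(d,a)>0$. When $a\notin B_d$, the term $b=d$ of the first sum equals $\delta_dm_d\sigma_{ad}$. This gives the three assertions. ∎

**Theorem 4.5.** *Under* (H)*, the map $\mathbf v$ is a natural realization on the zonotope with weights $m_am_c\mu_c$. A linear functional orients its graph according to the $s$-weak order.*

*Proof.* We apply Proposition 3.3 with
$$\lambda^d_{ac}=m_am_c(\mu_c-\eta_d),\qquad H_{ab}=m_am_bF^d_{ab},\qquad\kappa^d_a=m_a/m_d.$$
Lemma 4.3 gives (C1), and (1) holds at level $n+1$ by definition. Let $d\le n$ be active.

Suppose that $s_d\ge3$. Take
$$\tau^d_a(t)=\tfrac12m_am_d\nu_d\,\frac{2t-s_d}{s_d-2},\qquad\tau_a=m_a\Bigl(p_a-p_d-q^d_a-\nu_d\sum_{b<d}m_b\theta_{bd}\Bigr).$$
By (3), $\tau_a=m_a\Delta+m_am_d\nu_d(\sigma_{ad}-\bar\theta_d/2)$. If $a\in B_d$, this equals $\tau^d_a(\#(d,a))$. If $\#(d,a)=0$, it is less than $-\frac12m_am_d\nu_d=\tau^d_a(1)$, since $\Delta\le0$ and $\bar\theta_d>-1$. The remaining case is symmetric. So (C2) holds, and $\hat\tau_b=\frac12m_bm_d\nu_d\theta_{bd}$ for every $b<d$. Substituting this gives (1).

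Suppose that $s_d=2$. Take $\tau^d_a(1)=0$ and $\tau_a=m_a(p_a-p_d-q^d_a)$. Then $\hat\tau=0$ and (1) holds. By (4), $\tau_a=m_a\Delta+m_am_d\nu_d(\sigma_{ad}-\omega_d)$. This vanishes if $a\in B_d$. If $\#(d,a)=0$, it is at most $-m_am_d(\delta_d+\nu_d+\nu_d\omega_d)$, which is negative by (4). The remaining case is symmetric, so (C2) holds again.

For the orientation, consider a rotation along $(a,c)$. It leaves $F^{n+1}_{ue}$ unchanged whenever $e>c$, so it fixes $p_e$ for $e>c$. We show that it lowers $p_c$. The functional $-\sum_eK^ex_e$ then works for large $K$. Up to unchanged terms,
$$-p_c=\nu_c\Sigma_c+\sum_{b<c}m_b(\eta_c-\eta_{\rho(b,c)})\sigma_{bc}.$$
The last sum weakly increases. When $s_c=2$, it increases by at least $m(B_a)\delta_c$.

- If $s_c=1$, then $\Sigma_c$ clearly increases.
- If $s_c\ge3$, use (3). When $B_a$ enters or leaves $B_c$, the sum in (3) is unchanged and $\bar\theta_c$ decreases. Otherwise that sum increases by more than $\frac12m_c\bar\theta_c$ does. So $\Sigma_c$ increases.
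- If $s_c=2$, let $\omega$ be the value of $\omega_c$ at the tree with the smaller block $B_c$. Then $\omega_c$ increases by at most $(|\omega|-1)\,m(B_a)/m(B_a\cup B_c)$. By (4), $\nu_c\Sigma_c$ decreases by less than $m(B_a)\delta_c$.

In each case $-p_c$ increases. ∎

*Proof of Theorem A.* For the first item take $m_a=1$ and $\mu_c=s_c$. For the second take $m_a=\mu_c=1$. For the third take $m_a=\varepsilon^{-a}$ and $\mu_c=s_c\varepsilon^{2c}$, so that (H) reads $s_b\ge2\varepsilon^{2(c-b)}$ whenever $2\le b<c$ and $s_c=2$. In all three cases (H) holds, and Theorem 4.5 applies. ∎

## 5. Root Realizations

*Proof of Theorem C.* Consider a root realization, and let $a<c$ with $s_c\ge2$. Let $U$ and $W$ be the increasing words on $[c-1]\setminus\{a\}$ and $[c+1,n]$, and let $B=c\,a\,c^{s_c-1}$. Moving $B$ across $W$ uses only rotations along pairs $(c,d)$, which fix $x_a$. Rotations along $(a,c)$ increase $x_a$. Hence
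$$x_a(U\,W\,a\,c^{s_c})<x_a(U\,W\,B)=x_a(U\,B\,W)<x_a(U\,c^{s_c}a\,W).$$
The outer words are extreme, and the last value exceeds the first by $2\gamma_{ac}$, where $\gamma_{ac}=\lambda_{ac}-\sum_{d>c}\lambda_{ad}$. So $\gamma_{ac}>0$.

Conversely, suppose that $\gamma_{ac}>0$ whenever $s_c\ge2$. Take $\lambda^d=\lambda$, $\kappa^d=0$ and $\tau^d_a(t)=\gamma_{ad}(2t/s_d-1)$. For a tree $T$, define an antisymmetric matrix $H$ on pairs by downward induction on $c$:
$$H_{ac}=\begin{cases}-\lambda_{ac}&\text{if }\#(c,a)=0,\\ \tau^c_a(\#(c,a))-\sum_{d>c}H_{ad}&\text{if }a\in B_c,\\ \lambda_{ac}&\text{if }\#(c,a)=s_c.\end{cases}$$
In the middle case $|H_{ac}|<\lambda_{ac}$. Put $\mathbf v(T)_a=\sum_bH_{ab}$. At level $d$, restrict $H$ to $[d-1]$ and take $\tau_a=\sum_{e\ge d}H_{ae}$. Then $\tau_a\le-\gamma_{ad}$ if $\#(d,a)=0$, and $\tau_a\ge\gamma_{ad}$ if $\#(d,a)=s_d$. So (1), (C1) and (C2) hold, and $\mathbf v$ is a natural realization.

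A rotation along $(a,c)$ increases $H_{uc}$ by some $\Delta_u>0$ for each $u\in B_a$. No block $B_f$ with $a<f<c$ meets $B_a$. So the only other change is that $H_{ua}$ decreases by $\Delta_u$ for $u\in B_a\setminus\{a\}$. Thus $\mathbf v$ changes by $(\sum_u\Delta_u)(\mathbf e_a-\mathbf e_c)$. ∎

## 6. An Obstruction

In this section we assume nothing about edge directions.

**Lemma 6.1.** *Let $\mathbf v$ be a realization on $Z=Z(\lambda)$, where all $s_c\le2$. Then $\mathbf v$ maps the extreme trees bijectively to the vertices of $Z$. If $(a,c)$ is a pair and $U\,a\,c^{s_c}W$ is extreme, then its image is joined to that of $U\,c^{s_c}a\,W$ by an edge of $Z$. When $s_c=2$, this edge contains the image of $U\,cac\,W$ in its interior.*

*Proof.* Let $T$ be extreme. The condition $T\in V(\xi)$ determines $\xi^d$ for $d\le n$, and replacing $\xi^{n+1}$ by $0$ can only enlarge $V(\xi)$. So $T$ lies in a unique maximal cell, which coincides with $Z$ near $\mathbf v(T)$. Therefore $\mathbf v(T)$ is a vertex of $Z$, and each edge of the subdivision at $\mathbf v(T)$ lies in an edge of $Z$.

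By counting, these are all the vertices of $Z$. The remaining assertions follow, since a point that is not a vertex of $Z$ lies on at most one edge of $Z$. ∎

**Proposition 6.2.** *Let $s=(\iota^{k+1},2,1,\dots,1)$ with $\iota\in\{0,1\}$, and put $a=k+1$ and $c=k+2$. Suppose that $\lambda_{uu'}=\alpha$ for $u<u'\le a$, that $\lambda_{uc}=\mu$ for $u<c$, and that $N\ge1$ letters $d>c$ have $\lambda_{ud}=1$ for all $u\le c$. Put*
$$\Omega=\frac{2\mu}N\bigl(\mu(k+4)+5\alpha k\bigr).$$
*If $k(\mu-\alpha)\ge2\mu+\Omega$, then there is no natural realization on $Z(\lambda)$.*

The $N$ letters force two walls of the subdivision to be almost perpendicular to $\mathbf e_a-\mathbf e_c$. These walls then put incompatible bounds on a single vertex.

*Proof.* Suppose that such a realization exists, and identify trees with their images. Let $D$ be the increasing word on those $N$ letters, $E$ the increasing word on the other letters above $c$, and $P=1\,2\cdots k$. The extreme words ending in $DE$ are the vertices of a face $F$ of $Z=Z(\lambda)$. This face is a translate of the zonotope of the pairs inside $[c]$.

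Taking $\xi^{n+1}=0$ and $\xi^c=(1,\dots,1)$ shows that the trees with $\#(c,u)\le1$ for all $u<c$ form a cell $C$. Changing $\xi^c_a$ to $3/2$ gives the face $C_1$ of $C$ on which $\#(c,a)=1$ and $\#(a,b)=0$ for all $b<a$. Taking instead $\xi^{n+1}$ to be zero on $[c]$, and positive and increasing along $DE$, gives the face $C_0$ of $C$ formed by its words ending in $DE$.

By Lemma 6.1, the vertex $P\,acc\,DE$ and all its neighbors in $C_0$ lie in $F$. So $C_0\subseteq F$. In particular, the vertex $Q=c\,P\,a\,c\,DE$ lies in $C\cap F$.

Let $f$ be an affine function that vanishes on $C_1$ and is negative on the other vertices of $C$. Write $U[ac]W$ for the edge of $Z$ from $U\,acc\,W$ to $U\,cca\,W$. If $U$ contains all of $[k]$, then $f$ is negative at the first endpoint and vanishes at an interior point. After a positive scaling, and since $\sum_ux_u=0$ on $Z$, we may assume that the linear part of $f$ is
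$$x_a-x_c+\langle\beta,\mathbf x\rangle,\qquad\beta_a=\beta_c=0.$$
Then $f$ varies by $4\mu$ along each such edge, so $|f|<2\mu$ at its midpoint.

Let $\bar\beta$ be the mean of $\beta$ on $D$. Comparing the midpoints of $PD[ac]E$ and $P[ac]DE$ gives $|\bar\beta|<\mu/N$. For a partition $[k]=X\sqcup Y$, comparing those of $XYD[ac]E$ and $XDY[ac]E$ gives $|\sum_{b\in Y}(\beta_b-\bar\beta)|<2\mu/N$. Hence $\sum_{b\le k}|\beta_b-\bar\beta|\le4\mu/N$. So $\langle\beta,\mathbf x\rangle$ varies on $F$ by
$$2(\alpha+\mu)\sum_{b\le k}|\beta_b|+2\alpha\sum_{b<b'\le k}|\beta_b-\beta_{b'}|\le\frac{2\mu}N\bigl((\alpha+\mu)(k+4)+4\alpha(k-1)\bigr)=\Omega.$$

Let $y$ be $x_a-x_c$ minus its value at the center of $F$. At the midpoint of $P[ac]DE$ we have $y=k(\alpha-\mu)$. So $y<k(\alpha-\mu)+2\mu$ at the point of this edge where $f$ vanishes. Since $f(Q)\le0$, we get
$$y(Q)<k(\alpha-\mu)+2\mu+\Omega\le0.$$

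The vertex $Q$ also lies in the cell given by $\xi^{n+1}=0$ and $\xi^c=(2,\dots,2)$. Repeat the argument with this cell, its face given by $\xi^c_a=3/2$, and the edges $U[ac]W$ for which $W$ contains $[k]$. The midpoint of $[ac]PDE$ has $y=k(\mu-\alpha)$, and we get
$$y(Q)>k(\mu-\alpha)-2\mu-\Omega\ge0.$$
This is a contradiction. ∎

**Remark 6.3.** For any $\alpha<\mu$, the inequality in Proposition 6.2 holds when $k$ and $N$ are large. So (H) cannot be relaxed to $\mu_b\ge r\mu_c$ for any fixed $r<1$.

*Proof of Theorem B.* For $s=(1^{17},2,1^{40})$, apply Proposition 6.2 with $(\alpha,\mu,k,N)=(1,2,16,40)$.

Now let $s=(0^7,2,1^{10})$, and let $\mathbf v$ be any realization on $Z(s)$. The graph $G_s$ is the independent set $[7]$ joined to the clique $[8,18]$. By Lemma 6.1, the map $\mathbf z_T\mapsto\mathbf v(T)$ is an automorphism $\phi$ of the graph of $Z(s)$.

The distance $\operatorname{dist}$ between two acyclic orientations in this graph is the number of edges of $G_s$ on which they differ. Hence two edges $zz'$ and $ww'$ reverse the same edge of $G_s$ exactly when
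$$\operatorname{dist}(z,w)+\operatorname{dist}(z',w')\ne\operatorname{dist}(z,w')+\operatorname{dist}(z',w).$$
So $\phi$ acts on orientations by permuting the edges of $G_s$ and reversing a fixed set of them.

A set of edges is a forest if and only if all its orientations extend to acyclic orientations. The permutation therefore preserves forests. Since $G_s$ is $3$-connected, Whitney's theorem [W33] shows that the permutation is induced by an automorphism $\pi$ of $G_s$.

Then $\pi^{-1}\phi$ reverses a fixed set of edges and preserves acyclicity. So it reverses none or all of the edges of each triangle. Any two edges of $G_s$ are linked by a chain of triangles, so it reverses no edge or every edge.

Letting $\pi$ permute coordinates, one of $\pm\pi^{-1}\circ\mathbf v$ is therefore a natural realization on $\pi^{-1}Z(s)$. This zonotope has weight $2$ on the pairs $(u,c')$ with $u\le7$, for a single $c'\ge8$, and weight $1$ on all other pairs. If $c'=8$, Proposition 6.2 applies with $(\alpha,\mu,k,N)=(0,2,6,10)$. Otherwise it applies with $(0,1,6,9)$. Both cases give a contradiction. ∎

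## 7. Perspectives

**Perspective 7.1.** We have not classified the individual $s$ for which $\mathrm{Perm}_s$ subdivides $Z(s)$. Our obstruction needs many entries $1$ after the entry $2$. The families $(1^k,2^N)$ and $(0^k,2^N)$ are the first ones left undecided.

**Perspective 7.2.** Because of the shear in Lemma 3.2, our proof does not show that the subdivisions of Theorem A are regular. It would be interesting to know for which $s$ the zonotope $Z(s)$ has a regular subdivision isomorphic to $\mathrm{Perm}_s$.
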